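\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{obs}[definition]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Prob}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\qcut}{q_{\mathrm{cut}}}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Information Spreading among Random Walkers\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

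\begin{abstract}
Let $n$ nodes perform independent stationary random walks on an $N$-point support graph and exchange messages when they meet. We bound the flooding time of this network for \emph{every} weighted support graph and \emph{every} node density. This addresses the question on irregular support graphs raised by Clementi, Monti, Pasquale and Silvestri.

Our general theorem bounds the flooding time by the diameter of a static graph with independent edge lengths. We derive two bounds from it. Let $\tau$ be the time scale on which each point is visited, and each cut is crossed, by some node. First, the flooding time is always $\tilde O(\tau+\sqrt{\tau\,\trel})$, where $\trel$ is the relaxation time of the walk. This is tight on all vertex-transitive graphs of bounded degree, for any number of nodes.

Second, we give an explicit formula in terms of Laplace transforms of hitting times. Up to a subpolynomial factor, it is an upper bound on every graph. It is also a lower bound on every bounded-degree graph whose points have comparable expected numbers of returns, whatever the large-scale geometry of the graph.
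\end{abstract}

\section{Introduction}

\textbf{Mobile networks and flooding.} In a sparse mobile network most nodes are isolated most of the time. A message advances because nodes carry it and hand it over when they meet. Under \emph{flooding}, every meeting is used in this way. The \emph{flooding time} $T$, the time needed to reach all nodes from the worst source, is thus the best delay that any broadcast protocol can achieve.

Clementi, Monti, Pasquale and Silvestri~\cite{CMPS} bounded $T$ for stationary Markovian evolving graphs (MEGs) whose snapshots expand, and obtained nearly tight bounds for random walks on a square above the connectivity threshold. They asked for bounds in non-homogeneous networks, and in particular for random walks over highly irregular support graphs. There are two obstacles. The snapshots need not expand at all. Moreover, the analyses available for grids use a tessellation and Gaussian estimates, and a general graph has neither.

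\medskip\noindent\textbf{Our results.}
We consider $n$ nodes that follow independent stationary copies of an arbitrary lazy reversible Markov chain on $N$ points. Two nodes are linked when they occupy the same point. Our upper bounds therefore also hold for any positive transmission radius. The notation $\tilde O,\tilde\Theta$ hides powers of a parameter $L$, which is $O(\log(nN))$ for the simple walk on any unweighted graph. Precise definitions are in Section~\ref{sec:gen}.

We show that every support graph contains disjoint \emph{cells} that behave like memories: a message brought into a cell can be collected there at any later time, after a short delay. This happens although points store nothing and no node need stay in the cell. We deduce that flooding is at least as fast as first-passage percolation on a static network of cells (Theorem~\ref{thm:gen}). We then bound the diameter of that network in two ways.

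\smallskip\noindent\emph{Flooding and relaxation time.}
Let $\tau$ be the time after which any given point has been visited with constant probability, and any given cut has been crossed once in expectation. We prove (Theorem~\ref{thm:sqrt}) that, with high probability,
\begin{equation}\label{eq:main1}
T=\tilde O\left(\tau+\sqrt{\tau\,\trel}\right).
\end{equation}

Two general bounds were known. Dimitriou, Nikoletseas and Spirakis~\cite{DNS} bound the expected flooding time by $O(\log n)$ times the meeting time of two walks, which does not improve as nodes are added. In contrast, (\ref{eq:main1}) gives $T=\tilde O(\thit/\sqrt n)$ for all $n\leqslant\thit$, where $\thit$ is the maximal hitting time. Clementi, Silvestri and Trevisan~\cite{CST} prove $T=O(t_{\mathrm{mix}}(\delta^2N/n+\delta^7)^2\log^3n)$, where $\delta$ is the ratio of the extreme degrees, and ask for an analysis that does not wait for the process to mix. Bound~(\ref{eq:main1}) implies $T=\tilde O(\trel\lceil\delta N/n\rceil)$, and it is far below the mixing time whenever $\tau$ is far below $\trel$.

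Nearly tight bounds for sparse networks were obtained one family at a time: for random regular graphs in~\cite{CFR}, for the two-dimensional grid in~\cite{PPPU}, and for higher-dimensional grids in~\cite{LLMSW}. For the infinite grid see~\cite{KS}. We prove that
\[
T=\tilde\Theta\left(\tau+D\sqrt\tau\right)
\]
on every bounded-degree vertex-transitive graph of diameter $D$ (Corollary~\ref{cor:trans}). On tori this gives the orders found for grids in~\cite{PPPU,LLMSW}, including the phase transition in dimension at least three. Here and below, lower bounds hold with probability at least $1/4$, and hence in expectation.

\smallskip\noindent\emph{Flooding and hitting times.}
Bottlenecks can make $\trel$ large without slowing the message. Our second bound takes this into account. Let $H_y$ be the hitting time of $y$ by one walk, and define $\tau^*$ like $\tau$, with edges in place of cuts. We prove (Theorem~\ref{thm:laplace}) that, with high probability,
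\begin{equation}\label{eq:main2}
T\leqslant e^{O(\sqrt L)}\;\tau^*\left(1+\max_{x,y}\log\frac1{\Ex_x\,e^{-H_y/\tau^*}}\right).
\end{equation}
The expectations are obtained by solving linear systems. The formula determines $T$ up to a subpolynomial factor as soon as the maximal degree, and the ratio between the expected numbers of returns to different points, are subpolynomial (Corollary~\ref{cor:tight}). No symmetry, volume growth or heat-kernel estimate is assumed. One can read (\ref{eq:main2}) as an analogue, for arbitrary graphs, of the G\"artner--Freidlin formula~\cite{GF} for a reaction--diffusion front with reaction rate $1/\tau^*$.

Our process is called \emph{meet-exchange} in~\cite{GMS}. Bounds on regular graphs are proved in~\cite{GMS,GSS} for the \emph{visit-exchange} process, in which the points themselves store the message and $n=\Theta(N)$. Our cells provide such storage using meetings only.

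\smallskip\noindent\emph{Techniques.}
On the square grid, the persistence of informed nodes near a cell is a step in~\cite{PPPU}. Our cells come instead from an expander decomposition~\cite{KVV}, a tool used for gossip in~\cite{CHKM}. Their memory property is proved by a second-moment computation of the kind used for directed polymers~\cite{Bo}. The extraction of a fresh Poisson sample from moving nodes follows~\cite{PSSS,GS}, with the soft local times of~\cite{PT}. The passage from spectral gap to diameter adapts~\cite{AM} to random edge lengths. The lower bound uses subcritical chains of meetings, as does~\cite{LLMSW}. We have not optimized the powers of $L$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:gen} contains the model and the general theorem. Section~\ref{sec:sqrt} proves~(\ref{eq:main1}). Section~\ref{sec:laplace} proves~(\ref{eq:main2}) and the lower bounds. Section~\ref{sec:concl} lists what remains open.

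\section{Walk-Markovian evolving graphs: the general theorem}\label{sec:gen}

Let $P$ be an irreducible Markov chain on a set $V$ of $N\geqslant2$ \emph{points}. We assume that $P$ is reversible with respect to the distribution $\pi$, and that $P(x,x)\geqslant1/2$ for all $x$. In other words, $P$ is a lazy walk on a weighted support graph.

\begin{definition}[Walk-MEG]
Let $n\geqslant8$ \emph{nodes} follow independent copies of $P$, each started from $\pi$. The graph $G_s$ links two nodes if they are at the same point at time $s$. A node is informed at time $s+1$ if it, or one of its neighbors in $G_s$, is informed at time $s$. The \emph{flooding time} $T$ is the maximum, over all sources, of the first time at which every node is informed.
\end{definition}

Write $Q_s(A,B)=\sum_{x\in A}\pi(x)P^s(x,B)$ and $Q=Q_1$. Let $\qcut$ be the minimum of $Q(S,V\setminus S)$ over $\emptyset\ne S\subsetneq V$, and let $q_{\min}$ be the least positive value of $Q(x,y)$. Put
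\[
k_s(x,y)=\frac{P^s(x,y)}{\pi(y)},\qquad g_t(x)=\frac1t\sum_{s=0}^{t-1}k_s(x,x),\qquad g_t=\max_xg_t(x).
\]
The spectrum of $P$ lies in $[0,1]$. Hence $k_s(x,x)$ and $Q_s(A,A)$ are non-increasing in $s$, and $k_s(x,y)\leqslant\max_zk_s(z,z)$. By comparing expected numbers of visits, a stationary walk visits $x$ during $t$ consecutive times with probability between $1/g_t(x)$ and $2/g_t(x)$.

\begin{definition}[Time scales]
Let $\tau_V=\min\{t\geqslant1: g_t\leqslant n\}$, and
\[
\tau=\max\left\{\tau_V,\left\lceil\frac1{n\qcut}\right\rceil\right\},\qquad
\tau^*=\max\left\{\tau_V,\left\lceil\frac1{nq_{\min}}\right\rceil\right\}.
\]
Let $\trel$ be the inverse of the spectral gap of $P$. Finally, let $\ell_t(x,y)=-\log\Ex_xe^{-H_y/t}$ and $\Lambda_t=\max_{x,y}\ell_t(x,y)$.
\end{definition}

Set $L=\max\{L_0,\lceil\log(n/q_{\min})\rceil\}$, where $L_0$ is a large absolute integer. Then $n$, $N$ and $1/\pi_{\min}$ are at most $e^L$. All implicit constants are absolute unless stated otherwise. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $e^{-\Omega(L^2)}$, which is less than $1/n$. An intersection of $e^{O(L)}$ such events again holds w.o.p., and we use this without comment.

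We have $\trel\leqslant N/q_{\min}$, $g_t\leqslant1+\trel/(t\pi_{\min})$ and $\Lambda_t\leqslant N(1+L)$. So all our time bounds are $e^{O(L)}$, and ``for all times'' will mean for all times up to such a horizon. Standard facts on reversible chains and electrical networks can be found in~\cite{AF,LP,LyP}.

\medskip\noindent\textbf{Two preliminary estimates.}
Norms are taken in $\ell^2(\pi)$. Let $\cE(f)=\frac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2$, and put $\beta_t=\max\{g_t,1/(t\qcut)\}$. Note that $\beta_t\leqslant n$ for $t\geqslant\tau$.

\begin{lemma}\label{lem:an}
For every integer $t\geqslant1$ the following hold.
\begin{itemize}
\item[(a)] $g_t(x)/2\leqslant\sup_{f\neq0}f(x)^2/(\|f\|^2+t\cE(f))\leqslant g_t(x)$ for every $x$.
\item[(b)] If $f:V\to[0,1]$ has $\min f\leqslant1/3$ and $\max f\geqslant2/3$, then $t\cE(f)+\|\min\{f,1-f\}\|^2\geqslant1/(9\beta_t)$.
\item[(c)] $g_{t'}\leqslant\max\{8,144\beta_t\sqrt{t/t'}\}$ for all $t'\geqslant t$, and $\trel=O(\beta_t^2t)$.
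\end{itemize}
\end{lemma}
\proof (a) Take an orthonormal eigenbasis $\phi_j$ with eigenvalues $\lambda_j$. The supremum equals $\sum_j\phi_j(x)^2/(1+t(1-\lambda_j))$. For $\lambda\in[0,1]$ and $y=t(1-\lambda)$, we have $1/(1+y)\leqslant\frac1t\sum_{s<t}\lambda^s\leqslant2/(1+y)$. This proves (a).

(b) If $f(x)\in[1/3,2/3]$ for some $x$, apply (a) to $\min\{f,1-f\}$, whose energy is at most $\cE(f)$. Otherwise the cut defined by $\{f>2/3\}$ gives $\cE(f)\geqslant\qcut/9$.

(c) Suppose $\min f\leqslant a<b\leqslant\max f$. Divide $[a,b]$ into $J$ equal intervals, clip $f$ to each of them, and rescale the result to $[0,1]$. Summing (b) over these $J$ functions gives
\begin{equation}\label{eq:slice}
\frac{J^2}{(b-a)^2}\,t\cE(f)+\frac14\pi(f>a)\geqslant\frac J{9\beta_t}.
\end{equation}
Let $f(x)=1$. If $\min f>1/2$ then $\|f\|^2\geqslant1/4$. Otherwise take $[a,b]=[1/2,1]$ and $J=\lfloor\sqrt{t'/t}\rfloor$, to get $\|f\|^2+t'\cE(f)\geqslant J/(36\beta_t)$. The first assertion now follows from (a). For the second, let $\min f=0$, $\max f=1$ and $J=\lceil9\beta_t\rceil$. Then (\ref{eq:slice}) gives $J^2t\cE(f)\geqslant3/4\geqslant\mathrm{Var}_\pi(f)$.
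\qed

For two sequences of points $\omega=(\omega_0,\dots,\omega_{t-1})$ and $\eta=(\eta_0,\dots,\eta_{t-1})$, define
\[
Z(\omega,\eta)=\frac1t\sum_{i<t}\frac{\one(\omega_i=\eta_i)}{\pi(\omega_i)},\qquad
\alpha_\omega(y)=\frac1t\sum_{i<t}k_{t-i}(\omega_i,y),\qquad
\gamma_\eta(x)=\frac1t\sum_{i<t}k_i(x,\eta_i).
\]
Both $\pi\alpha_\omega$ and $\pi\gamma_\eta$ are probability distributions. Put $\bar g=g_t(1+\log t)$.

\begin{lemma}[Collisions]\label{lem:coll}
If $\omega$ is fixed and $\eta$ is a stationary walk conditioned on $\eta_t=y$, then $\Ex Z=\alpha_\omega(y)$. If $\eta$ is fixed and $\omega$ is a walk from $x$, then $\Ex Z=\gamma_\eta(x)\leqslant\bar g$. If both are random in this way and independent, then $\Ex Z=k_t(x,y)$. In all three cases $\Ex Z^2\leqslant2\bar g\,\Ex Z$.
\end{lemma}
\proof The means follow from reversibility. For $j<t$ we have $k_j\leqslant tg_t/(j+1)$ everywhere, so $\frac1t\sum_{j<t}\max k_j\leqslant\bar g$. Suppose one sequence is fixed, and run the other away from its given endpoint. By the Markov property, given a collision at some index, that index and the subsequent ones contribute at most $\bar g$ to $Z$ in expectation. Hence $\Ex Z^2\leqslant2\bar g\,\Ex Z$. The third case follows by averaging.
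\qed

\begin{obs}[Few nodes]\label{obs:few}
If $n<8L^{12}$ then $T=\tilde O(\tau)$ w.o.p.
\end{obs}
\proof By Lemma~\ref{lem:an}(c), there is $t=O(Ln^2\tau)$ such that $g_t\leqslant8$ and $k_t\geqslant1/2$ everywhere. By Lemma~\ref{lem:coll}, two stationary walks meet within $t$ steps with probability at least $(\Ex Z)^2/\Ex Z^2\geqslant1/(2\bar g)=\Omega(1/L)$. So two nodes in any positions meet within $2t$ steps with probability $\Omega(1/L)$. Thus w.o.p.\ every pair meets within $2L^3t$ steps.
\qed

Until the end of the proof of Theorem~\ref{thm:laplace}, we therefore assume that $n\geqslant8L^{12}$, and we let $t$ be either $L^{25}\tau$ or $L^{25}\tau^*$. Lemma~\ref{lem:an}(c) gives
\begin{equation}\label{eq:slack}
g_t\leqslant\beta_t\leqslant n/L^{12}.
\end{equation}

\noindent\textbf{Cells.}
The next lemma takes the place of a tessellation.

\begin{lemma}[Cells]\label{lem:cells}
There is a nonempty family of disjoint subsets of $V$, called \emph{cells}, with union $U$, such that:
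\begin{itemize}
\item[(a)] $P^t(x,C)\geqslant1/4$ for every cell $C$ and every $x\in C$, and $\pi(C)\geqslant1/(4g_t)$;
\item[(b)] $Q_t(S,C\setminus S)\geqslant\pi(S)/(12L)$ for every cell $C$ and every $S\subset C$ with $\pi(S)\leqslant\pi(C)/2$;
\item[(c)] $\|f\|^2\leqslant65\,(t\cE(f)+\|f\one_U\|^2)$ for every $f$.
\end{itemize}
\end{lemma}
\proof Let $\varphi(S)=\pi(S)\left(\frac34+\frac{\log\pi(S)}{4L}\right)$, with $\varphi(\emptyset)=0$. The factor in brackets lies in $[1/2,3/4]$. Call a nonempty set $S$ \emph{dense} if $Q_t(S,S)\geqslant\varphi(S)$. The set $V$ is dense. As long as the remaining points contain a dense set, remove an inclusion-minimal one and declare it a cell.

By minimality, for $x\in C$,
\[
2Q_t(x,C)\geqslant Q_t(C,C)-Q_t(C\setminus x,C\setminus x)\geqslant\varphi(C)-\varphi(C\setminus x)\geqslant\pi(x)/2.
\]
Since also $P^t(x,C)\leqslant g_t\pi(C)$, this proves (a). Similarly, (b) follows from
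\[
2Q_t(S,C\setminus S)\geqslant\varphi(C)-\varphi(S)-\varphi(C\setminus S)\geqslant\frac{\pi(S)}{4L}\log\frac{\pi(C)}{\pi(S)}.
\]
For (c), let $\cE_t$ be the Dirichlet form of $P^t$, so that $\cE_t(f)\leqslant\min\{t\cE(f),\|f\|^2\}$. Every $S\subseteq V\setminus U$ satisfies $Q_t(S,V\setminus S)\geqslant\pi(S)/4$. Cheeger's inequality for functions supported in $V\setminus U$ gives
\[
\|f\one_{V\setminus U}\|^2\leqslant32\,\cE_t(f-f\one_U)\leqslant64\left(t\cE(f)+\|f\one_U\|^2\right).
\]
Adding $\|f\one_U\|^2$ completes the proof.
\qed

A node with trajectory $X$ \emph{writes} cell $C$ at time $s$ if $\frac1t\sum_{i<t}P^{t-i}(X_{s+i},C)\geqslant1/8$. It \emph{reads} $C$ at time $s$ if $\frac1t\sum_{i<t}P^i(X_{s-t+i},C)\geqslant1/8$. These averages are the masses that $\pi\alpha_\omega$ and $\pi\gamma_\eta$ give to $C$, for the corresponding pieces $\omega,\eta$ of the trajectory.

Given $X_s=x\in C$, each average lies in $[0,1]$ and has mean $P^t(x,C)\geqslant1/4$. So the node reads $C$ with probability at least $1/8$, and independently writes $C$ with probability at least $1/8$.

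\begin{lemma}[Cells are memories]\label{lem:mem}
W.o.p.\ the following holds for all cells $C$, all nodes $u,v$ and all times $s'\geqslant s+L^9t$. If $u$ writes $C$ at time $s$ and $v$ reads $C$ at time $s'$, then every message held by $u$ at time $s$ is held by $v$ at time $s'$.
\end{lemma}
\proof Fix $C$, and put $r(x)=P^t(x,C)$ and $q=Q_t(C,C)$. The chain $\tilde P(x,y)=P^t(x,y)/r(x)$ on $C$ is reversible with respect to $\pi r/q$ and has nonnegative spectrum. By Lemma~\ref{lem:cells}(b), its conductance is $\Omega(1/L)$. So there is $J_0=O(L^3)$ such that
\begin{equation}\label{eq:mix}
\frac{\pi(y)r(y)}{2q}\leqslant\tilde P^{j-1}(x,y)\leqslant\frac{2\pi(y)r(y)}q\qquad\mbox{for all }j\geqslant J_0\mbox{ and }x,y\in C.
\end{equation}
Let $J=(3L+1)(J_0+1)=O(L^4)$.

\begin{claim}\label{cl:link}
The assertion of the lemma holds w.o.p.\ when $s'=s+(J+1)t$.
\end{claim}
\proof Take $s=0$ and $u\ne v$, and condition on trajectories of $u$ and $v$ that write and read as required. For $0\leqslant j\leqslant J$, \emph{round} $j$ is the time interval $[jt,(j+1)t)$. Choose $J$ disjoint groups of $b=\lceil32\bar gJ\rceil$ other nodes. A \emph{chain} is a sequence $v_0=u,v_1,\dots,v_J,v_{J+1}=v$ with $v_j$ in the $j$th group.

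Let $x_j$ be the position of $v_j$ at time $jt$. Let $Z_j$ be the value of $Z$ on the trajectories of $v_j$ and $v_{j+1}$ in round $j$. The weight of the chain is
\[
F=\prod_{j=0}^JZ_j\;\prod_{j=1}^J\frac{\one_C(x_j)}{r(x_j)},
\]
where the factors with $x_j\notin C$ are zero. Let $Y$ be the average of $F$ over the $b^J$ chains. If $Y>0$, the message passes from $u$ to $v$ in time.

Given the positions $x_j$, different rounds are independent. Consider a stretch of $j\geqslant1$ consecutive nodes of a chain. Fix the outgoing piece $\omega$ of the node before the stretch and the incoming piece $\eta$ of the node after it. By Lemma~\ref{lem:coll}, the product of the factors of $F$ that involve the stretch has expectation
\[
B_j(\omega,\eta)=\sum_{x,y\in C}\pi(x)\alpha_\omega(x)\,\tilde P^{j-1}(x,y)\,\frac{\gamma_\eta(y)}{r(y)}.
\]
We always have $B_j\leqslant4\bar g$, and (\ref{eq:mix}) gives $B_j\leqslant2/q$ for $j\geqslant J_0$. Since $u$ writes and $v$ reads, (\ref{eq:mix}) also gives $\Ex Y=B_J\geqslant1/(128q)$.

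Now take two chains with weights $F,F'$ that share exactly $m$ of their $J$ inner nodes. The shared nodes cut the second chain into $m+1$ stretches, some possibly empty. We bound $\Ex FF'$ in three steps.
\begin{itemize}
\item Integrate out each nonempty stretch of the second chain, and use the bounds on $B_j$.
\item Bound by $4$ the factor $\one_C(x_j)/r(x_j)$ of $F'$ at each shared node.
\item An empty stretch leaves a factor $Z_j^2$. Conditionally on $x_1,\dots,x_J$, Lemma~\ref{lem:coll} allows us to replace it by $2\bar gZ_j$.
\end{itemize}
What remains is a multiple of $F$, and we get $\Ex FF'\leqslant(16\bar g)^m\cdot4\bar g\cdot\Ex Y$. If $m\leqslant3L$, some stretch has at least $J_0$ nodes, so the factor $4\bar g$ can be replaced by $2/q$.

The fraction of pairs of chains that share $m$ nodes is at most $(J/b)^m$. Since $16\bar gJ/b\leqslant1/2$ and $\bar g\leqslant e^L$,
\[
\Ex Y^2\leqslant\Big(\frac2q\sum_{m\leqslant3L}2^{-m}+4\bar g\sum_{m>3L}2^{-m}\Big)\Ex Y\leqslant\frac5q\,\Ex Y.
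\]
Thus $\Prob{Y>0}\geqslant(\Ex Y)^2/\Ex Y^2\geqslant1/640$. Repeat the experiment $L^2$ times with disjoint sets of nodes. This needs $L^2Jb=O(L^{11}g_t)$ nodes, which are available by (\ref{eq:slack}). W.o.p.\ one repetition succeeds.
\qed

To reach longer delays, fix a time $s\geqslant t$ and $0\leqslant e\leqslant t$. A given node reads $C$ at time $s$ and writes $C$ at time $s+e$ with probability at least $Q_e(C,C)/64\geqslant q/64\geqslant1/(1024g_t)$. By (\ref{eq:slack}), w.o.p.\ such a relay node exists for all $C$, $s$ and $e$.

Joining $i$ applications of Claim~\ref{cl:link} by $i-1$ relays realizes every delay between $i(J+1)t$ and $i(J+1)t+(i-1)t$. These intervals cover all delays from $(J+2)(J+1)t\leqslant L^9t$ onwards.
\qed

\noindent\textbf{The static network.}
Form an electrical network with one vertex for each point and one \emph{terminal} for each cell. Put conductance $tQ(x,y)$ between points $x$ and $y$, and conductance $\pi(x)$ between $x\in C$ and the terminal $C$. Its random walk, stopped at the terminals, is the \emph{absorbed walk}. Before each step of $P$, if this walk is in a cell, it is absorbed there with probability $1/(t+1)$.

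Let $u_C(x)$ be the probability that the walk from $x$ is absorbed in $C$. For a set $\cA$ of cells, let $u_\cA=\sum_{C\in\cA}u_C$.

\begin{definition}[Cell network]
Give each cell the \emph{mass} $m(C)=n\pi(C)/128$, and each pair of distinct cells the \emph{rate}
\[
w(C,C')=\frac n{128}\sum_{x\in C}\pi(x)u_{C'}(x).
\]
Give each unordered pair $e$ the length $\lceil\xi_e\rceil$, where the $\xi_e$ are independent exponential variables with rates $w(e)$. The \emph{cell metric} is the resulting shortest-path metric.
\end{definition}

Up to the factor $n/128$, the rates are the conductances of the network reduced to its terminals. So $w$ is symmetric, and for every function $a$ on cells,
\begin{equation}\label{eq:dir}
\mathcal W(a):=\sum_{\{C,C'\}}w(C,C')(a_C-a_{C'})^2=\frac n{128}\min_f\Big(t\cE(f)+\sum_C\sum_{x\in C}\pi(x)(f(x)-a_C)^2\Big).
\end{equation}
The minimum is attained at $f=\sum_Ca_Cu_C$. We extend $m$ and $w$ additively to sets of cells. Clearly $m(C)\geqslant\sum_{C'\ne C}w(C,C')$. Also $m(C)\geqslant1$, by Lemma~\ref{lem:cells}(a) and (\ref{eq:slack}).

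By memorylessness, the balls $\cA_0,\cA_1,\dots$ of integer radius around a fixed cell form a Markov chain, with the following rule:
\begin{equation}\label{eq:grow}
\mbox{each }C\notin\cA_j\mbox{ joins }\cA_{j+1}\mbox{ independently, with probability }1-e^{-w(\cA_j,C)}.
\end{equation}

\begin{theorem}\label{thm:gen}
If the diameter of the cell metric is w.o.p.\ at most $D^*$, where $D^*\leqslant e^{O(L)}$, then w.o.p.
\[
T=O\left(L^9\,t\,(D^*+1)\right).
\]
\end{theorem}
\proof We first check that the absorbed walk stops within $L^3t$ steps w.o.p., from any point. Its kernel is $\hat P(x,y)=\sigma(x)P(x,y)$, where $\sigma=t/(t+1)$ on $U$ and $\sigma=1$ elsewhere. This kernel is self-adjoint and nonnegative definite in $\ell^2(\pi/\sigma)$, and
\[
\langle f,(I-\hat P)f\rangle_{\pi/\sigma}=\cE(f)+\frac{\|f\one_U\|^2}t\geqslant\frac{\|f\|^2_{\pi/\sigma}}{130t}
\]
by Lemma~\ref{lem:cells}(c). So the walk survives $s$ steps with probability at most $2e^{L-s/(130t)}$.

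Divide time into \emph{epochs} of $2L^9t$ steps. We generate the motion in each epoch as follows. Let $x_1,\dots,x_n$ be the positions at its initial time $s_0$. Take a fresh Poisson process on $V\times[0,\infty)$ with intensity $\pi\otimes\mbox{Lebesgue}$. Mark each atom $(y,h)$ with an independent infinite walk from $y$ and with independent coins for absorption.

Start from the zero function on $V$. For $i=1,\dots,n$, raise it by $\lambda_ik_t(x_i,\cdot)$, where $\lambda_i$ is the least value for which its graph reaches a new atom. By memorylessness, the $\lambda_i$ are independent exponentials of mean $1$, and the positions of the selected atoms are independent with laws $P^t(x_i,\cdot)$; see~\cite{PT}. Node $i$ moves to its atom in the first $t$ steps, along a walk conditioned on its endpoints. It then follows the mark until the epoch ends. This gives the nodes their correct law.

For fixed $y$, the variables $\lambda_ik_t(x_i,y)$ are independent and nonnegative. They have mean $1$ and second moment $2k_{2t}(y,y)\leqslant2g_t$. The Chernoff argument, with $e^{-z}\leqslant1-z+z^2/2$, gives
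\[
\Prob{\sum_i\lambda_ik_t(x_i,y)\leqslant n/2}\leqslant e^{-n/(16g_t)}.
\]
So w.o.p.\ every atom of height at most $n/2$ is assigned to a node.

Call such an atom a \emph{messenger from $C$ to $C'$} if its walk, started at time $s_0+t$, does the following. It is in $C$ and reads $C$ at time $s_0+2t$. With the coins applied from that time on, it is absorbed in $C'$. It writes $C'$ at the time of absorption. The coins only select this time and do not affect the motion.

Each atom is a messenger for at most one pair. So the numbers of messengers, for all ordered pairs and all epochs, are independent Poisson variables. Their means are at least
\[
\frac n2\sum_{x\in C}\pi(x)\cdot\frac18\cdot u_{C'}(x)\cdot\frac18=w(C,C').
\]
W.o.p.\ all messengers finish in the first half of their epoch.

Call a cell \emph{active} in an epoch if an informed node wrote it at least $L^9t$ steps before the epoch began. By Lemma~\ref{lem:mem}, a messenger from an active cell makes its destination active in the next epoch. Hence w.o.p., starting from any cell that is active in the second epoch, the active set contains a process with law (\ref{eq:grow}). A union bound over the starting cell shows that all cells are active $D^*$ epochs later.

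It remains to start and to finish. From any position, a node writes some cell within $(L^3+1)t$ steps with probability at least $1/16$: it suffices to be absorbed and then to write. So w.o.p.\ every possible source writes a cell in the first half of the first epoch. By time reversal, w.o.p.\ every node reads some cell in every interval of $L^9t$ steps. So all nodes are informed within one epoch after all cells become active.
\qed

\section{Flooding and relaxation time}\label{sec:sqrt}

In this section $t=L^{25}\tau$ and $\rho=2(1+\trel/t)$. The cell network inherits large cuts and a spectral gap from the support graph.

\begin{lemma}\label{lem:inherit}
(a) Every nonempty proper set $\cA$ of cells has $w(\cA,\cA^c)\geqslant L^4$.\\
(b) Every function $a$ on cells satisfies $\min_b\sum_Cm(C)(a_C-b)^2\leqslant\rho\,\mathcal W(a)$.
\end{lemma}
\proof (a) Take $a=\one_\cA$ and $f=u_\cA$, and let $\varepsilon$ be the minimum in (\ref{eq:dir}). If $\min f>1/3$ or $\max f<2/3$, then $|f-a_C|\geqslant1/3$ on a whole cell $C$, and so $\varepsilon\geqslant1/(36g_t)$.

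Otherwise let $\psi=\min\{f,1-f\}$. On each cell $\psi\leqslant|f-a_C|$, so Lemma~\ref{lem:cells}(c) gives $\|\psi\|^2\leqslant65\varepsilon$. Lemma~\ref{lem:an}(b) then gives $66\varepsilon\geqslant1/(9\beta_t)$. In both cases $w(\cA,\cA^c)=n\varepsilon/128=\Omega(L^{12})$.

(b) Let $f$ be the minimizer in (\ref{eq:dir}) and let $b$ be its mean under $\pi$. Then
\[
\sum_C\pi(C)(a_C-b)^2\leqslant2\sum_C\sum_{x\in C}\pi(x)(f(x)-a_C)^2+2\trel\cE(f),
\]
and (b) follows from (\ref{eq:dir}).
\qed

The usual bound on the diameter in terms of the spectral gap does not apply directly, because the gap may be due to edges of small rate, which are long. The next proof controls these edges one length scale at a time.

\begin{lemma}\label{lem:fpp}
W.o.p.\ the cell metric has diameter $O(L^{5/2}\sqrt\rho)$.
\end{lemma}
\proof Write $\xi_e=\min\{\xi'_e,\xi''_e\}$, with independent exponentials of rate $w(e)/2$. Let $\cH$ be the graph of edges with $\xi'_e\leqslant1$. It is a union of $2L$ independent samples with rates $w/(4L)$. By Lemma~\ref{lem:inherit}(a), w.o.p.\ each sample joins every current component to another one. So $\cH$ is w.o.p.\ connected.

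Condition on a connected $\cH$, and let $B(C,d)$ denote its ball of $d$ hops around $C$. Give length $1$ to the edges of $\cH$ and length $\lceil\xi''_e\rceil$ to the others. This can only increase distances. Let $\cA_j$ be the ball of radius $j$ around a fixed cell in this metric.

As in (\ref{eq:grow}), these balls can be generated step by step. In each step every edge $e$ \emph{fires} an independent Poisson number of times with mean $w(e)/2$. The set $\cA_{j+1}$ consists of $\cA_j$, its neighbors in $\cH$, and its neighbors along edges that fire.

\begin{claim}\label{cl:flux}
W.o.p., $d^2\,w(\cA_j,\cA_{j+2d}^c)\leqslant16L^2\,|\cA_{j+2d}\setminus\cA_j|$ for all $j\geqslant0$ and $d\geqslant1$.
\end{claim}
\proof Condition on $\cA_j$. Let $\nu(C)=w(\cA_j,C)$ outside $\cA_j$, and $\nu=0$ on $\cA_j$. Whenever an edge leaving $\cA_j$ fires in the next $d$ steps, put a \emph{seed} on its outer end. The seeds form a Poisson process of intensity $d\nu/2$. Every cell within $d$ hops of a seed belongs to $\cA_{j+2d}$.

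Call $C$ \emph{light} if $B(C,d)$ avoids $\cA_j$ and $d\,\nu(B(C,d))\leqslant L^2$. W.o.p.\ all other cells belong to $\cA_{j+2d}$. So $w(\cA_j,\cA^c_{j+2d})\leqslant F$, where $F$ is the total $\nu$-weight of the light cells.

We may assume that $\cA_{j+2d}^c\ne\emptyset$. Then $|\cA_{j+2d}\setminus\cA_j|\geqslant2d$, since $\cH$ is connected. This settles the case $dF\leqslant L^2$.

If $dF>L^2$, then w.o.p.\ the light cells hold at least $dF/4$ seeds, and $B(C,d)$ holds at most $2L^2$ seeds for each light $C$. So we can greedily select $dF/(8L^2)$ light seeds that are pairwise more than $d$ hops apart. Their balls of $\lfloor d/2\rfloor$ hops are disjoint and lie in $\cA_{j+2d}\setminus\cA_j$. Each has at least $d/2$ cells, and the claim follows.
\qed

Fix $i$ and $r\leqslant e^{O(L)}$. Let $a_C$ be the step at which $C$ is reached, clipped to $[i,i+r]$. The edges along which $a$ changes by less than $3$ contribute at most $9m(\cA_{i+r})$ to $\mathcal W(a)$.

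Now let $d$ be a power of two. An edge along which the change lies in $[3d,6d)$ goes from $\cA_j$ to $\cA^c_{j+2d}$, for some $j\in\{i,i+d,i+2d,\dots\}$ with $j+2d\leqslant i+r$. By Claim~\ref{cl:flux}, these edges contribute $O(L^2|\cA_{i+r}|)$. There are $O(L)$ values of $d$, and masses are at least $1$, so
\[
\mathcal W(a)=O\left(L^3m(\cA_{i+r})\right).
\]
If $\cA_{i+r}$ has at most half of the total mass, Lemma~\ref{lem:inherit}(b) gives $r^2m(\cA_i)/4\leqslant\rho\,\mathcal W(a)$. For a suitable $r=O(\sqrt{\rho L^3})$, this implies $m(\cA_{i+r})\geqslant2m(\cA_i)$. The total mass is at most $e^L$. So every ball of a suitable radius $O(Lr)$ has more than half of the mass, and any two such balls intersect.
\qed

Combining Lemma~\ref{lem:fpp}, Theorem~\ref{thm:gen} and Observation~\ref{obs:few} gives our first bound.

\begin{theorem}\label{thm:sqrt}
In every walk-MEG, w.o.p.\ $\;T=\tilde O\left(\tau+\sqrt{\tau\,\trel}\right)$.
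\end{theorem}

\begin{cor}\label{cor:univ}
In every walk-MEG, w.o.p.\ $T=\tilde O(\trel\lceil1/(n\pi_{\min})\rceil)$, and $T=\tilde O(\thit/\sqrt n)$ if $n\leqslant\thit$. For the lazy simple walk on any graph with edge set $E$, w.o.p.\ $T=\tilde O(\lceil|E|/n\rceil^2+\lceil|E|/n\rceil\sqrt{\trel})$.
\end{cor}
\proof The bounds $g_s\leqslant1+\trel/(s\pi_{\min})$ and $\qcut\geqslant\pi_{\min}/(2\trel)$ give $\tau=O(\lceil\trel/(n\pi_{\min})\rceil)$, and hence the first assertion.

For the second, $\sum_{s\geqslant0}(k_s(x,x)-1)=\Ex_\pi H_x\leqslant\thit$. The commute-time identity gives $1/\qcut\leqslant2\thit$. So $\tau=O(\lceil\thit/n\rceil)$, and moreover $\trel\leqslant\thit$.

For the third, $\beta_1\leqslant4|E|$, so Lemma~\ref{lem:an}(c) gives $\tau=O(\lceil|E|/n\rceil^2)$, an estimate of the type proved in~\cite{BKRU}.
\qed

\section{Flooding and hitting times}\label{sec:laplace}

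For the upper bound, let $t=L^{25}\tau^*$ and $K=\lceil e^{\sqrt L}\rceil$. The main step is to show that the absorbed walk, from any starting point, is likely to end in a set of small diameter in the cell metric.

Regard each edge between two points as a segment of uniform resistance, and extend the functions $u_C$ linearly along it. A \emph{site} is any position on these segments, endpoints included.

\begin{lemma}\label{lem:elec}
There is $\theta$ with $K^{-O(1)}\leqslant\theta\leqslant1/2$ such that the following hold.
\begin{itemize}
\item[(a)] $u_C(x)\geqslant\theta$ for every cell $C$ and every $x\in C$.
\item[(b)] $w(\cA,\cA')\geqslant u_\cA(z)u_{\cA'}(z)$ for all disjoint sets of cells $\cA,\cA'$ and all sites $z$.
\item[(c)] Let $\cA_i$, $i\in I$, be disjoint sets of cells, and let $h=\sum_iu_{\cA_i}$. Suppose that a site $z$ has $h(z)>0$ and $u_{\cA_i}(z)\leqslant\theta h(z)$ for all $i$. Then $w(\cA_i,\bigcup_{i'\ne i}\cA_{i'})\geqslant\theta h(z)^2/2$ for some $i$.
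\end{itemize}
\end{lemma}
\proof (a) Given its trajectory, the walk escapes absorption for $2t$ steps with probability at least $e^{-2}$. So it suffices to show that $\frac1t\sum_{s=t}^{2t}P^s(x,C)\geqslant K^{-O(1)}$. Let $j=\lceil\sqrt L\rceil$ and $b=\lfloor t/(je^j)\rfloor$. If $b=0$, then $t=K^{O(1)}$ and the term $s=t$ suffices.

Otherwise let $p(\lambda)=\frac1b\sum_{s<b}\lambda^s$. On $[0,1]$ we have
\[
0\leqslant\lambda^t(1-p(\lambda))^j\leqslant\lambda^t\big(b(1-\lambda)\big)^j\leqslant(bj/t)^j\leqslant e^{-L}.
\]
So the polynomial $\lambda^t\big(1-(1-p(\lambda))^j\big)$ is within $e^{-L}$ of $\lambda^t$. It has only powers between $t$ and $2t$, with coefficients of absolute value at most $2^j/b=K^{O(1)}/t$. Substitute $P$ for $\lambda$ and apply the result to $\one_C$. This gives
\[
\frac14\leqslant P^t(x,C)\leqslant\frac{K^{O(1)}}t\sum_{s=t}^{2t}P^s(x,C)+\frac{e^{-L}}{\sqrt{\pi(x)}},
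\]
and the last term is at most $1/8$.

(b) Let $\mathcal R$ be the effective resistance from $z$ to the set of all terminals. If $z$ is a point, Lemmas~\ref{lem:an}(a) and~\ref{lem:cells}(c) give $\mathcal R\leqslant66g_t$. So every site has $\mathcal R\leqslant66g_t+1/(tq_{\min})\leqslant n/128$.

Reduce the network to $z$ and the terminals. The conductance between $z$ and $C$ is then $u_C(z)/\mathcal R$. Eliminating $z$ by the star--mesh rule adds $u_C(z)u_{C'}(z)/\mathcal R$ to the conductance between $C$ and $C'$. Summing over $C\in\cA$ and $C'\in\cA'$ proves (b).

(c) Let $\Omega$ be the component of $z$ in the set of sites $\{h\geqslant h(z)\}$. We claim that $\Omega$ contains a point $x$ of a cell of $\bigcup_i\cA_i$. If not, $h\leqslant Ph$ at every point of $\Omega$. At a point where $h$ attains its maximum over $\Omega$, no neighbor has a larger value, so all neighbors have the same value. By irreducibility $\Omega$ would then contain $V$, a contradiction.

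By (a), $\max_iu_{\cA_i}(x)\geqslant\theta\geqslant\theta h(x)$. By continuity along a path from $z$ to $x$, there are $z'\in\Omega$ and $i$ with $u_{\cA_i}(z')=\theta h(z')$. Applying (b) at $z'$ gives a rate of at least $\theta(1-\theta)h(z)^2$.
\qed

\begin{lemma}\label{lem:conc}
There is $R=K^{O(1)}$ such that the following holds w.o.p.\ for each fixed site $z$. There is a set of cells $\cS_z$, of diameter at most $R$ in the cell metric, that satisfies $u_{\cS_z}(z)\geqslant0.9$ and contains every cell $C$ with $u_C(z)\geqslant\theta$.
\end{lemma}
\proof Put $\mu(C)=u_C(z)$, $\delta=\theta K^{-3}/6$, $M=KL^2/\delta^2$ and $J=\lceil3\sqrt L\rceil$. View $\xi_e$ as the first arrival of a Poisson process. For $1\leqslant j\leqslant J+1$, let $\cH_j$ consist of the edges with an arrival in $((j-1)M,jM]$. These graphs are independent, and their edges have length $K^{O(1)}$.

Let $B_j(C,r)$ be the ball of $r$ hops in $\cH_1\cup\dots\cup\cH_j$. Define
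\[
r_0=0,\qquad r_{j+1}=5r_j+1,\qquad f_j(C)=\mu(B_j(C,r_j)).
\]
For $j<J$ and a power of two $p\in[e^{-2L}/2,\delta)$, say that $C$ \emph{stalls} at $(j,p)$ if $p\leqslant f_j(C)<2p$ and $f_{j+1}(C)<Kp$.

\begin{claim}\label{cl:stall}
W.o.p.\ the cells that stall at $(j,p)$ have total $\mu$-measure at most $1/K$.
\end{claim}
\proof Condition on $\cH_1,\dots,\cH_j$ and write $r=r_j$. All stalling cells lie in
\[
\mathcal D=\{C:\ p\leqslant f_j(C)<2p,\ \ \mu(B_j(C,2r))<Kp\}.
\]
Choose a maximal family of disjoint balls $\cA_i=B_j(C_i,r)$ with $C_i\in\mathcal D$. The balls $B_j(C_i,2r)$ cover $\mathcal D$.

Call $i$ \emph{poor} if there is a set $X_i$ of at most $K$ indices such that the rate from $\cA_i$ to the union of the $\cA_{i'}$ with $i'\notin X_i\cup\{i\}$ is less than $\delta^2$.

Suppose that $i$ is not poor. Split $\cH_{j+1}$ into $K$ independent samples with rates $(L^2/\delta^2)w$. W.o.p., each sample joins $\cA_i$ to a new ball until $K$ balls have been joined. These $K$ balls are within $5r+1$ hops of every cell of $B_j(C_i,2r)$, so none of those cells stalls. Hence the stalling cells have measure at most $Kp$ times the number of poor indices.

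Suppose that this product exceeds $1/K$. The digraph with arcs from each poor $i$ to $X_i$ has out-degrees at most $K$, so it is $(2K+1)$-colorable. Thus there is an independent set $I$ of poor indices with $|I|p\geqslant K^{-3}/3$.

For this family, $h(z)\geqslant K^{-3}/3$ and $u_{\cA_i}(z)<2\delta\leqslant\theta h(z)$. By Lemma~\ref{lem:elec}(c), some $\cA_i$ with $i\in I$ has rate at least $\theta K^{-6}/18\geqslant\delta^2$ to the other members. But $I$ avoids $X_i$, which contradicts the choice of $X_i$.
\qed

Let $\cS_z=\{C:f_J(C)\geqslant\delta\}$. It contains every cell with $\mu(C)\geqslant\theta$. If $\mu(C)\geqslant e^{-2L}$ and $C$ never stalls, then $f_j(C)$ grows by a factor at least $K/2$ per stage until it reaches $\delta$. Since $(K/2)^J\geqslant e^{2L}$, such a cell belongs to $\cS_z$. By Claim~\ref{cl:stall},
\[
\mu(\cS_z)\geqslant1-e^{-L}-O(L^{3/2})/K\geqslant0.9.
\]
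Finally, let $C,C'\in\cS_z$. If $B_J(C,r_J)$ and $B_J(C',r_J)$ are disjoint, the rate between them is at least $\delta^2$ by Lemma~\ref{lem:elec}(b), and w.o.p.\ $\cH_{J+1}$ joins them. So $C$ and $C'$ are within $4r_J+1=K^{O(1)}$ hops.
\qed

\begin{theorem}\label{thm:laplace}
In every walk-MEG, w.o.p.\ $\;T\leqslant e^{O(\sqrt L)}\,\tau^*\,(1+\Lambda_{\tau^*})$.
\end{theorem}
\proof By Observation~\ref{obs:few}, we may assume that $n\geqslant8L^{12}$. Fix edge lengths for which Lemma~\ref{lem:conc} holds at all points and at all midpoints of edges. Fix a cell $C_0$, and let $\Phi(z)$ be the distance from $C_0$ to $\cS_z$. If $\cS_z$ meets $\cS_{z'}$, then $|\Phi(z)-\Phi(z')|\leqslant R$.

If $z$ is the midpoint of an edge $xy$, then $u_{\cS_z}\geqslant0.8$ at both endpoints. So $\cS_z$ meets $\cS_x$ and $\cS_y$, and one step of the walk changes $\Phi$ by at most $2R$.

Run the walk from $x$ until the first time $\zeta$ at which $\Phi$ differs from $\Phi(x)$ by more than $R$, and call this a \emph{stage}. A stage changes $\Phi$ by at most $3R$, and it ends at a point $y$ with $\cS_y\cap\cS_x=\emptyset$. The absorbed walk completes the stage with probability at least $\Ex_xe^{-\zeta/t}$. It then ends outside $\cS_x$ with probability at least $0.9$. Since $u_{\cS_x}(x)\geqslant0.9$, we get $\Ex_xe^{-\zeta/t}\leqslant1/9$.

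To hit a point $y$ from $x$, the walk must complete at least $|\Phi(y)-\Phi(x)|/(3R)-1$ successive stages. By the strong Markov property,
\[
|\Phi(y)-\Phi(x)|\leqslant3R\,(1+\ell_t(x,y)).
\]
By Lemma~\ref{lem:elec}(a), $C\in\cS_x$ whenever $x\in C$. Taking $x\in C_0$ and $y$ in any other cell, we see that the cell metric has diameter at most $4R(1+\Lambda_t)$. Since $\Lambda_t\leqslant\Lambda_{\tau^*}$, Theorem~\ref{thm:gen} completes the proof.
\qed

We turn to the lower bound. From now on $t$ is a free parameter and $n\geqslant8$ is arbitrary. Let $\chi(t)$ be the maximum, over $x$, of the probability that a walk from $x$ meets an independent stationary walk at one of the times $0,\dots,t-1$.

\begin{theorem}\label{thm:lb}
There is an absolute constant $c>0$ such that the following holds in every walk-MEG. Let $1\leqslant t\leqslant\tau$, and suppose that $t=1$ or $n\chi(t)\leqslant1/4$. Then, with probability at least $1/4$,
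\[
T\geqslant\max\left\{t,\ c\,t\Lambda_t/L^4-2\tau\right\}.
\]
\end{theorem}
\proof It suffices to treat the two terms separately. The bound $T\geqslant t$ is trivial for $t=1$. Otherwise, a given node meets nobody before time $t$ with probability at least $3/4$.

For the second term, note that $\ell_t$ obeys the triangle inequality, by the strong Markov property. Also $\mathbf P_x(H_y\leqslant t)\leqslant e^{1-\ell_t(x,y)}$. Together with time reversal, this shows that w.o.p.\ any two positions of a node at most $t$ steps apart are at $\ell_t$-distance at most $L^2$, in both directions.

Next, w.o.p.\ no message passes along a chain of more than $L^2$ distinct nodes in a window of $t$ steps. This is clear for $t=1$. Otherwise fix distinct nodes $v_1,\dots,v_j$. Let $s_0$ be the start of the window, and let $s_i$ be the first time from $s_{i-1}$ on at which $v_i$ meets $v_{i+1}$. Given the history of $v_1,\dots,v_i$ up to time $s_{i-1}$, the node $v_{i+1}$ is still stationary. So the whole chain occurs in the window with probability at most $\chi(t)^{j-1}$. The expected number of such chains is at most $n4^{1-j}$, which proves the assertion.

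Choose $x,y$ with $\ell_t(x,y)=\Lambda_t$. Each is visited before time $\tau$ with probability at least $1-(1-1/n)^n\geqslant1-1/e$. Since $1-2/e>1/4$, with probability at least $1/4$ the two events above hold, some node $u$ visits $x$, and some node $v$ visits $y$, both before time $\tau$.

Go from $x$ to the initial position of $u$, along the trajectory of $u$. Then follow the message of $u$ until it is held by $v$ at time $T$. Finally, follow the trajectory of $v$ to $y$. The triangle inequality gives $\Lambda_t=O\big(L^4((T+\tau)/t+1)\big)$, as required.
\qed

To compare the two bounds, define the \emph{local inhomogeneity}
\[
\kappa=\max_{t\leqslant\tau}\ \max_{x,y}\ \frac{g_t(x)}{g_t(y)}.
\]

\begin{cor}\label{cor:tight}
For the lazy simple walk on any connected graph of maximal degree $\Delta$,
\[
\frac{\tau(1+\Lambda_\tau)}{(\kappa\Delta L)^{O(1)}}\ \leqslant\ T\ \leqslant\ \Delta\,e^{O(\sqrt L)}\,\tau(1+\Lambda_\tau).
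\]
The upper bound holds w.o.p.\ and the lower bound with probability at least $1/4$. In particular, if $\kappa\Delta=N^{o(1)}$ and $n\leqslant N^{O(1)}$, then $\tau(1+\Lambda_\tau)$ gives the flooding time up to a factor $N^{o(1)}$.
\end{cor}
\proof Here $q_{\min}=1/(4|E|)$ and $g_t\geqslant2|E|/(\Delta t)$. So $\beta_t\leqslant2\Delta g_t$ and $\tau_V\leqslant\tau\leqslant\tau^*\leqslant2\Delta\tau_V$. The upper bound follows from Theorem~\ref{thm:laplace}.

Let $t\leqslant\tau$. A walk from $x$ meets a stationary walk at most $2t\pi_{\max}$ times before time $2t$, in expectation. Given a first meeting at $z$ before time $t$, the expected number of these meetings is at least
\[
\sum_{s<t}\sum_yP^s(z,y)^2\geqslant\pi_{\min}\sum_{s<t}k_{2s}(z,z)\geqslant\pi_{\min}\,t\,g_t(z)/2.
\]
Hence $\chi(t)\leqslant4\Delta\kappa/g_t$.

Let $t'=\tau_V-1$. For $1\leqslant t\leqslant t'$, Lemma~\ref{lem:an}(c) gives $n<g_{t'}\leqslant288\Delta g_t\sqrt{t/t'}$, because $n\geqslant8$. So $n\chi(t)\leqslant1/4$ whenever $t\leqslant t'/(4608\Delta^2\kappa)^2$. Take the largest such integer $t$, or $t=1$ if there is none. Then $B:=\tau/t=O(\Delta^5\kappa^2)$ and $\Lambda_t\geqslant\Lambda_\tau$.

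Apply Theorem~\ref{thm:lb}. If $ct\Lambda_\tau/L^4\geqslant4\tau$, it gives $T\geqslant c\tau\Lambda_\tau/(2BL^4)$, and $\Lambda_\tau=\Omega(1)$. Otherwise $\Lambda_\tau=O(BL^4)$, and $T\geqslant\tau/B$ suffices.
\qed

The condition on $\kappa$ requires no symmetry. For example, $2|E|/\Delta\leqslant tg_t(x)\leqslant t+\thit$ and $\tau=O(\thit)$. So $\kappa=O(\Delta\mathcal R_{\max})$, where $\mathcal R_{\max}$ is the largest effective resistance between two points when edges have unit resistance. The corollary thus covers every graph with subpolynomial degrees and resistances. When the walk is diffusive, Theorem~\ref{thm:sqrt} reduces the gap to a polylogarithmic factor.

\begin{cor}\label{cor:trans}
Consider the lazy simple walk on a graph of diameter $D$ with $\kappa\Delta=L^{O(1)}$ and $\trel=\tilde O(D^2)$. Every vertex-transitive graph of bounded degree is of this kind. Then, with the probabilities of Corollary~\ref{cor:tight},
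\[
T=\tilde\Theta\left(\tau+D\sqrt\tau\right).
\]
\end{cor}
\proof A vertex-transitive graph has $\kappa=1$ and $\trel=O(\Delta D^2)$; see~\cite[Chapter 13]{LP}. The upper bound is Theorem~\ref{thm:sqrt}. For $x,y$ at distance $D$, the Varopoulos--Carne inequality~\cite[Chapter 13]{LyP} gives $P^s(x,y)\leqslant2\sqrt\Delta\,e^{-D^2/(2s)}$. Since $s/(2\tau)+D^2/(2s)\geqslant D/\sqrt\tau$,
\[
\Ex_xe^{-H_y/\tau}\leqslant\sum_{s\geqslant1}e^{-s/\tau}P^s(x,y)=O(\sqrt\Delta\,\tau)\,e^{-D/\sqrt\tau}.
\]
So $\Lambda_\tau\geqslant D/\sqrt\tau-O(L)$, and Corollary~\ref{cor:tight} gives the lower bound.
\qed

On the torus of fixed dimension $d$ with $n\leqslant N$, the usual return probabilities give $\tau=\tilde\Theta((N/n)^2)$ for $d=1$ and $\tau=\tilde\Theta(N/n)$ for $d\geqslant2$. The flooding time is therefore $\tilde\Theta(N^2/n)$ and $\tilde\Theta(N/n+N^{1/d}\sqrt{N/n})$, respectively, in agreement with~\cite{PPPU,LLMSW}. The case $d=2$ shows that the universal bound $\tilde O(\thit/\sqrt n)$ of Corollary~\ref{cor:univ} is attained.

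\section{Conclusions}\label{sec:concl}

On every support graph and at every density, meetings alone allow a message to stay in the regions it has visited. Flooding is therefore at least as fast as a static percolation process. This gives two universal upper bounds. The first is nearly tight on all vertex-transitive graphs of bounded degree, and the second on all graphs with small $\kappa\Delta$.

Three questions remain. First, we do not know whether the factor $e^{O(\sqrt L)}$ in Theorem~\ref{thm:laplace} is necessary. A factor of this form does occur in the related frog model on regular trees at low density~\cite{He,HJJ}. Second, when $\kappa\Delta$ is polynomially large, our upper and lower bounds remain valid but need not match. A sharp formula would presumably need a time scale that varies from point to point. Third, our proofs use reversibility throughout. They do not cover the random-waypoint model on irregular regions, which is the other example proposed in~\cite{CMPS}.

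\end{document}
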